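\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\Sg{{\Sigma}}
\def\hb{\hfill$\blacksquare$}

\title[Closed characteristics on perfect star-shaped hypersurfaces]{A short proof of the multiplicity theorem for closed characteristics on perfect star-shaped hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
{\it Duan, Liu, Long and Wang proved that a compact non-degenerate perfect star-shaped hypersurface in $\R^{2n}$ carries at least $n$ closed characteristics if no mean index vanishes. We give a short proof of this theorem, including its assertions on parity and non-hyperbolicity, by adapting a minimum argument of Fan and Zhao. The inputs are Long's iteration formula, the Morse relation and Dirichlet's approximation theorem. We need neither the resonance identities nor a second, opposite index jump, and one computation covers both parities of $n$ and all signs of the mean indices. It also works under a weaker index hypothesis.}
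\end{abstract}

\maketitle

\section{Introduction and main results}

This paper has two aims. The principal one is a short proof of the multiplicity theorem of H. Duan, H. Liu, Y. Long and W. Wang, Theorem 1.2 of \cite{DLLW2}. The other is a brief derivation of their generalized common index jump theorem, Theorem 3.6 of \cite{DLLW2}, which our proof of the multiplicity theorem does not use.

Throughout, $\Sg\subset\R^{2n}$ is a compact $C^3$ hypersurface, strictly star-shaped with respect to the origin. A {\it closed characteristic} on $\Sg$ is a pair $(\tau,y)$ with $\tau>0$ and
\begin{equation}
\dot y=JN_\Sg(y),\qquad y(\tau)=y(0),
\end{equation}
where $J$ is the standard symplectic matrix and $N_\Sg(y)$ is the outward normal with $N_\Sg(y)\cdot y=1$. It is {\it prime} when $\tau$ is the least period. Closed characteristics with different images are {\it geometrically distinct}, and prime ones are always counted by their images. The hypersurface is {\it non-degenerate} when the Floquet multiplier $1$ has algebraic multiplicity exactly two for every closed characteristic, prime or iterated. In that case $y$ is {\it hyperbolic} when it has no further multiplier of modulus one. We write $i(y,m)$ for the Maslov-type index of the $m$-th iterate $y^m$, normalized as in \cite{Lon2} and \cite{DLLW2}, and $\hat i(y)=\lim_{m\to\infty}i(y,m)/m$ for the mean index.

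P. Rabinowitz showed in \cite{Rab} of 1978 that $\Sg$ always carries a closed characteristic. In \cite{LZ} of 2002, Y. Long and C. Zhu introduced the common index jump theorem and found $n$ closed characteristics on every non-degenerate strictly convex hypersurface. J. Gutt and J. Kang replaced convexity by a lower bound on the indices in \cite{GK} of 2016. For smooth dynamically convex hypersurfaces, E. \c{C}ineli, V. Ginzburg and B. G\"urel removed the non-degeneracy assumption in \cite{CGG1} of 2024. The following condition, taken from \cite{DLLW1} and \cite{DLLW2}, puts no lower bound on the indices.

\medskip

{\bf Definition 1.1.} {\it An iterate $y^m$ of a prime closed characteristic $y$ is {\rm good} if $i(y,m)-i(y,1)$ is even. The hypersurface $\Sg$ is {\rm perfect} if no good iterate has Maslov-type index $-1$ when $n$ is even, and none has Maslov-type index $-2$, $-1$ or $0$ when $n$ is odd.}

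\medskip

{\bf Theorem 1.2.} (Theorem 1.2 of \cite{DLLW2}) {\it Suppose that $\Sg\subset\R^{2n}$ is non-degenerate and perfect, and that $\hat i(y)\ne0$ for every prime closed characteristic $y$. Then $\Sg$ carries at least $n$ geometrically distinct closed characteristics. If it carries only finitely many, then:

{\rm (i)} for even $n$, at least $n$ of them are non-hyperbolic and have even Maslov-type indices;

{\rm (ii)} for odd $n$, at least $n$ of them have odd Maslov-type indices, and at least $n-1$ of these are non-hyperbolic.}

\medskip

For positive mean indices this was proved in \cite{DLLW1} of 2018, using the enhanced common index jump theorem of H. Duan, Y. Long and W. Wang \cite{DLW}. V. Ginzburg, B. G\"urel and L. Macarini extended that case to prequantization bundles in \cite{GGM}. The proof in \cite{DLLW2} evaluates a long alternating sum of Morse-type numbers by means of the resonance identities of \cite{LLW}, which produces $[n/2]$ closed characteristics. A second index jump, opposite to the first, produces $[n/2]$ more. The two parities of $n$ are treated separately, and odd $n$ requires a further argument for the last closed characteristic.

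Three papers of 2026 are related to the theorem. M. Abreu and L. Macarini \cite{AM} used resonance relations and index recurrence to obtain multiplicity bounds on many contact manifolds, assuming that one pair of opposite Conley--Zehnder indices is avoided. \c{C}ineli, Ginzburg and G\"urel showed in Theorem B of \cite{CGG2} that on a smooth non-degenerate $\Sg$ a negative mean index forces infinitely many closed characteristics. Closest to the present paper, Z. Fan and Z. Zhao \cite{FZ} found $n$ closed characteristics on every non-degenerate $\Sg$ whose mean indices are all at least one, by minimizing the remainder in the Morse relation.

We obtain Theorem 1.2 from the cases $t=0$ and $t=1$ of the next statement. Allowing a general $t$ does not lengthen the proof.

\medskip

{\bf Theorem 1.3.} {\it Suppose that $\Sg\subset\R^{2n}$ is non-degenerate and has finitely many prime closed characteristics, all with nonzero mean index. Let $t\ge0$ be an integer of the same parity as $n$, and suppose that no good iterate satisfies $|i(y,m)+1|=t$. Then at least $n$ prime closed characteristics $y$ satisfy
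$$ i(y,m)\equiv n \pmod 2,\qquad\forall\ m\in\N. $$
Among those with this property, at least $n-t$ have $2t+2$ or more non-real Floquet multipliers of modulus one, counted with multiplicity.}

\medskip

For example, $t=n-2$ yields two elliptic closed characteristics. The proof has three steps.

{\bf Step A.} We grade by $i(y,m)+1$ and add the Morse-type numbers in degrees $s$ and $-s$. The sums $F_s$ still satisfy a Morse relation. Forming them amounts to admitting negative iteration numbers, after which the signs of the mean indices play no role.

{\bf Step B.} By Dirichlet's theorem, the pattern of $F$ around $0$ reappears around a large even degree $D$, with at most one extra iterate from each prime closed characteristic. The Betti numbers reappear too, with exactly $n$ extra classes.

{\bf Step C.} We compare the extra iterates with the extra classes by an alternating sum over two intervals. The inner ends lie next to an excluded degree, and the outer ends lie where the Morse remainder is least. The four boundary terms then have a non-negative sum.

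\medskip

{\bf Remark 1.4.} (1) Step B is a counting form of the non-degenerate common index jump. The Diophantine argument behind it goes back to \cite{LZ}; see also the index recurrence theorems of \cite{GG} and \cite{GGM}. For positive mean indices, the counting identity (\ref{3.2}) and the device of choosing a minimum of the remainder before choosing the jump are both in the proof of Lemma 4.1 of \cite{FZ}, whose authors credit counts in reflected degrees to Duan and Fan. In \cite{FZ} these ideas lead to a density estimate. Theorem 1.2 is quoted there as a known result, and the theorem proved there under an index exclusion again uses opposite jumps and the resonance identity.

(2) We add two things. One is the folding in Step A, which replaces the two-sided sums of \cite{DLLW2}. The other is the cut at the excluded degrees in Step C, together with a second use of the same minimum at the cut. This lets a single jump give the number, the parity and the stability of the closed characteristics. For smooth $\Sg$, the bound $n$ on their total number under the hypothesis of Theorem 1.3 is contained in Theorem 1 of \cite{AM}.

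(3) Apart from Dirichlet's theorem, the proof quotes only Theorems 2.1 and 2.2 below. Both predate \cite{DLLW2} and are used there as well. We do not discuss Theorems 1.3 and 1.6 of \cite{DLLW2}.

\medskip

We write $\N=\{1,2,\dots\}$. For $x\in\R$, the floor, ceiling and fractional part are $[x]$, $E(x)$ and $\{x\}$, and $\|x\|$ is the distance from $x$ to $\Z$. All congruences are modulo $2$.

Section 2 states the two quoted results, Section 3 carries out Step B, and Section 4 proves Theorems 1.2 and 1.3. Section 5, on which nothing else depends, treats the generalized common index jump theorem.

\section{The iteration formula and the Morse relation for closed characteristics}

In Sections 2--4 we assume that $\Sg$ is non-degenerate, that $y_1,\dots,y_q$ are all its prime closed characteristics, and that each $\hat i_k=\hat i(y_k)$ is nonzero. We use the Conley--Zehnder grading
$$ \mu_k(m)=i(y_k,m)+1. $$

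{\bf Theorem 2.1.} (Y. Long \cite{Lon1}; cf. Theorem 8.3.1 of \cite{Lon2} and Lemma 3.3 of \cite{HL}) {\it For each $k$ there are an integer $0\le r_k\le n-1$ and irrational numbers $\theta_{k,1},\dots,\theta_{k,r_k}\in(0,1)$ such that $y_k$ has at least $2r_k$ non-real Floquet multipliers of modulus one, and}
\begin{equation}\label{2.1}
\mu_k(m)=m(\mu_k(1)-r_k)+\sum_{j=1}^{r_k}\bigl(2E(m\theta_{k,j})-1\bigr),\qquad\forall\ m\in\N.
\end{equation}

Here the $2\pi\theta_{k,j}$ are the angles of the rotation blocks in the normal form of the monodromy matrix.

For $p\in\Z$, let $M_p$ be the number of good iterates $y_k^m$ with $\mu_k(m)=p$. It is finite because the mean indices are nonzero. Put $b_p=1$ for $p=n+1,n+3,\dots$, and $b_p=0$ for all other $p$.

\medskip

{\bf Theorem 2.2.} (C. Viterbo \cite{Vit}; cf. Proposition 4.2 and Section 6 of \cite{LLW}) {\it There are integers $u_p\ge0$ such that}
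\begin{equation}\label{2.2}
M_p=b_p+u_p+u_{p-1},\qquad\forall\ p\in\Z.
\end{equation}

This is the equivariant Morse relation $M(z)-(1-z^2)^{-1}=(1+z)U(z)$, read coefficient by coefficient. The references grade it by the Viterbo index, which equals $i(y,m)-n$ by Theorem 2.1 of \cite{HL}, so our degrees are shifted by $n+1$.

\section{A common index jump for the Morse-type numbers}

Let $\psi(x)=2E(x)-2x-1$. This function has period one, satisfies $|\psi|\le1$, is odd on $\R\setminus\Z$, and has slope $-2$ between consecutive integers. Formula (\ref{2.1}) reads
\begin{equation}\label{3.1}
\mu_k(m)=m\hat i_k+\sum_{j=1}^{r_k}\psi(m\theta_{k,j}).
\end{equation}
We use it to define $\mu_k(m)$ for every integer $m\ne0$, so that $\mu_k(-m)=-\mu_k(m)$. Call the pair $(k,m)$ {\it good} if $\mu_k(m)\equiv\mu_k(1)$. Then
$$ F_s:=M_s+M_{-s}=\#\{(k,m)\ \text{good}\mid m\in\Z\setminus\{0\},\ \mu_k(m)=s\},\qquad s\in\Z. $$
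Let $K$ be the set of $k$ for which all iterates of $y_k$ are good. By (\ref{2.1}) the parity of $\mu_k(m)$ depends only on that of $m$. Hence, for even $m\ne0$, the pair $(k,m)$ is good exactly when $k\in K$.

\medskip

{\bf Lemma 3.1.} {\it Let $\lambda_1,\dots,\lambda_q$ be nonzero reals, $\Theta\subset[0,1)$ a finite set, $h\in\N$ and $\eta>0$. There are arbitrarily large $N\in\N$ for which some $p_1,\dots,p_q\in2h\Z$ satisfy}
$$ |p_k\lambda_k-2N|<\eta,\qquad\|p_k\theta\|<\eta,\qquad\forall\ 1\le k\le q,\ \theta\in\Theta. $$

{\bf Proof.} Given $\epsilon>0$, Dirichlet's simultaneous approximation theorem provides arbitrarily large $N$ for which all the numbers $N/(h\lambda_k)$ and $2N\theta/\lambda_k$ are at distance less than $\epsilon$ from $\Z$. Choose $p_k\in2h\Z$ with $|p_k-2N/\lambda_k|<2h\epsilon$. Then $|p_k\lambda_k-2N|<2h|\lambda_k|\epsilon$ and $\|p_k\theta\|<(2h+1)\epsilon$. Now take $\epsilon$ small. \hb

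\medskip

{\bf Proposition 3.2.} {\it Let $d\in\N$. There are arbitrarily large even integers $D$ such that
\begin{equation}\label{3.2}
F_{D+s}=F_s+\#\{k\in K\mid\sigma_k=s\},\qquad\forall\ |s|\le d,
\end{equation}
for some integers $\sigma_k$, $k\in K$, with $|\sigma_k|\le r_k$ and $\sigma_k\equiv\mu_k(1)$.}

\medskip

{\bf Proof.} Choose $L\in\N$ with $L|\hat i_k|\ge d+n$ for all $k$. Choose $\eta>0$ smaller than $1/(2n)$ and than all $\|m\theta_{k,j}\|$ with $1\le m\le L$. Lemma 3.1 gives an arbitrarily large even $D$ and even integers $p_k$, of either sign, with
$$ |p_k\hat i_k-D|<\eta,\qquad\|p_k\theta_{k,j}\|<\eta. $$
For large $D$ we also have $|p_k|>L$. By (\ref{3.1}), for $m\ne-p_k$,
\begin{equation}\label{3.3}
\mu_k(p_k+m)-D=m\hat i_k+(p_k\hat i_k-D)+\sum_{j=1}^{r_k}\psi(m\theta_{k,j}+p_k\theta_{k,j}).
\end{equation}

If $0<|m|\le L$, the integer (\ref{3.3}) differs from the integer $\mu_k(m)$ by less than $(2r_k+1)\eta<1$, so the two are equal. If $|m|>L$, both have absolute value greater than $L|\hat i_k|-n\ge d$. Hence, for $|s|\le d$, the map $m\mapsto p_k+m$ is a bijection
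$$ \{m\ne0\mid\mu_k(m)=s\}\longrightarrow\{l\ne0,p_k\mid\mu_k(l)=D+s\}. $$
It preserves goodness because $D$ is even.

The remaining pair $(k,p_k)$ is good exactly when $k\in K$. For such $k$ put $\sigma_k=\mu_k(p_k)-D$. Then (\ref{3.2}) holds and $\sigma_k\equiv\mu_k(1)$. Finally, (\ref{3.3}) with $m=0$ gives $|\sigma_k|<r_k+1$. \hb

\section{Proofs of Theorem 1.2 and Theorem 1.3}

{\bf Proof of Theorem 1.3.}

\medskip

{\bf Step 1.} {\it The folded Morse relation.}

Put $B_s=b_s+b_{-s}$ and $U_s=u_s+u_{-s-1}$. Adding (\ref{2.2}) in degrees $s$ and $-s$ gives
\begin{equation}\label{4.1}
F_s=B_s+U_s+U_{s-1},\qquad U_s=U_{-s-1}\ge0,\qquad\forall\ s\in\Z.
\end{equation}
Here $B_s=1$ if $s\equiv n+1$ and $|s|>n$, and $B_s=0$ otherwise. Let $a$ stand for either $t$ or $-t$. By hypothesis $F_t=F_a=0$, so (\ref{4.1}) forces
\begin{equation}\label{4.2}
U_t=U_{a-1}=0.
\end{equation}

{\bf Step 2.} {\it The choice of the jump.}

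Among the integers $d>\max\{n,t\}$ with $d\equiv n+1$, choose one for which the non-negative integer $U_d$ is least. For this $d$, take $D\ge2d$ and the $\sigma_k$ from Proposition 3.2, and put
$$ c_s=\#\{k\in K\mid\sigma_k=s\},\qquad V_s=U_{D+s}-U_s. $$
By (\ref{3.2}) and (\ref{4.1}),
\begin{equation}\label{4.3}
c_s=(B_{D+s}-B_s)+V_s+V_{s-1},\qquad\forall\ |s|\le d.
\end{equation}
Since $D+s>n$, the bracket equals $1$ for the $n$ values $s=1-n,3-n,\dots,n-1$ and vanishes for all other $s$.

The integers $D+d$ and $D+a-1$ are at least $d$ and have the parity of $d$. By minimality, $U_{D+d}\ge U_d$ and $U_{D+a-1}\ge U_d$. Together with (\ref{4.2}) and $U_{-d-1}=U_d$, this gives
\begin{equation}\label{4.4}
V_{-d-1}\ge-U_d,\qquad V_{a-1}\ge U_d,\qquad V_t\ge0,\qquad V_d\ge0.
\end{equation}

{\bf Step 3.} {\it The alternating sum.}

Multiply (\ref{4.3}) by $(-1)^{s-n-1}$ and sum over the integers in
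$$ I=[-d,a-1]\cup[t+1,d]. $$
The sign is positive at the four ends of $I$, and the terms in $V$ telescope. The sign is also positive at the $n$ values where the bracket equals $1$, and at most $(t-a)/2$ of those lie in the omitted interval $[a,t]$. Hence, by (\ref{4.4}),
$$ \sum_{s\in I}(-1)^{s-n-1}c_s\ \ge\ n-\frac{t-a}2+V_{-d-1}+V_{a-1}+V_t+V_d\ \ge\ n-\frac{t-a}2. $$
Dropping the terms with negative sign on the left, we obtain
\begin{equation}\label{4.5}
\#\{k\in K\mid\sigma_k\equiv n+1,\ \sigma_k\notin[a,t]\}\ \ge\ n-\frac{t-a}2.
\end{equation}

Every $k$ counted in (\ref{4.5}) satisfies $i(y_k,m)=\mu_k(m)-1\equiv\sigma_k-1\equiv n$ for all $m\in\N$. With $a=t$ we get $n$ such $k$. With $a=-t$ we get $n-t$ such $k$ for which moreover $r_k\ge|\sigma_k|\ge t+1$. By Theorem 2.1, each of the latter $y_k$ has at least $2t+2$ non-real Floquet multipliers of modulus one. \hb

\medskip

{\bf Proof of Theorem 1.2.} We may assume that there are finitely many prime closed characteristics. Take $t\in\{0,1\}$ with $t\equiv n$. Since $\Sg$ is perfect, no good iterate has $|i(y,m)+1|=t$, so Theorem 1.3 applies. A closed characteristic with a non-real multiplier of modulus one is not hyperbolic, and (i) and (ii) follow. \hb

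\section{The generalized common index jump theorem for symplectic paths}

The computation (\ref{3.3}) applies to degenerate paths too. What follows is the approximation argument of \cite{LZ} and \cite{DLW}, shortened by the use of $\psi$.

Let $\gamma_1,\dots,\gamma_q$ be paths in ${\rm Sp}(2n)$ that start at the identity, with end matrices $P_k$ and mean indices $\hat i_k$. Write $i(\gamma_k,m)$ and $\nu(\gamma_k,m)=\dim\ker(P_k^m-{\rm Id})$ for the index and nullity of the $m$-th iterate. Let $S^\pm_{P_k}$ be the splitting numbers of \cite{Lon2}, which are non-negative integers vanishing off the spectrum, and put $S_k=S^+_{P_k}(1)$. Let $\alpha_{k,1},\dots,\alpha_{k,C_k}$ be the list in which each $\alpha\in(0,1)$ occurs $S^-_{P_k}(e^{2\pi\sqrt{-1}\alpha})$ times. Theorem 9.3.1 of \cite{Lon2} states that $i(\gamma_k,m)+S_k=f_k(m)$ for $m\in\N$, where
\begin{equation}\label{5.1}
\begin{aligned}
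f_k(m)&=m\bigl(i(\gamma_k,1)+S_k-C_k\bigr)+\sum_{j=1}^{C_k}\bigl(2E(m\alpha_{k,j})-1\bigr)\\
&=m\hat i_k+\sum_{j=1}^{C_k}\psi(m\alpha_{k,j}).
\end{aligned}
\end{equation}
This defines an integer for every $m\in\Z$. Let $\Theta$ be the set of $\alpha\in[0,1)$ for which $e^{2\pi\sqrt{-1}\alpha}$ is an eigenvalue of some $P_k$. Fix $h\in\N$ with $2h\alpha\in\Z$ for all rational $\alpha\in\Theta$.

\medskip

{\bf Theorem 5.1.} (Theorem 3.6 of \cite{DLLW2}) {\it Suppose that each $\hat i_k$ is nonzero, with sign $\varrho_k$. Let $\bar m\in\N$ and $\delta,\epsilon\in(0,1/2)$. For infinitely many $(N,m_1,\dots,m_q)\in\N^{q+1}$ we have, for all $k$ and $1\le m\le\bar m$,
\begin{align}
\nu(\gamma_k,2m_k\pm m)&=\nu(\gamma_k,m),\label{5.2}\\
i(\gamma_k,2m_k+m)&=2\varrho_kN+i(\gamma_k,m),\label{5.3}\\
i(\gamma_k,2m_k-m)&=2\varrho_kN-i(\gamma_k,m)-2\bigl(S_k+Q_k(m)\bigr),\label{5.4}\\
i(\gamma_k,2m_k)&=2\varrho_kN-(S_k+C_k-2\Delta_k),\label{5.5}
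\end{align}
where
\begin{align*}
Q_k(m)&=\#\{j\mid m\alpha_{k,j}\in\Z,\ 2m_k\alpha_{k,j}\in\Z\},\\
\Delta_k&=\#\{j\mid0<\{2m_k\alpha_{k,j}\}<\delta\}.
\end{align*}
Moreover, with $x_k=N/(h|\hat i_k|)$, we have $m_k=([x_k]+\chi_k)h$ for some $\chi_k\in\{0,1\}$ satisfying $|\{x_k\}-\chi_k|<\epsilon$.}

\medskip

{\bf Proof.} Take $\eta>0$ smaller than $\delta$, than all $1/(2C_k+1)$ and $2h|\hat i_k|\epsilon$, and than all $\|m\alpha\|$ with $\alpha\in\Theta$ irrational and $1\le m\le\bar m$. Apply Lemma 3.1 with $\lambda_k=|\hat i_k|$, taking $N$ so large that $p_k>\bar m$, and put $m_k=p_k/2$. Then $m_k/h$ is an integer with $|m_k/h-x_k|<\epsilon$, which is the last assertion.

For rational $\alpha\in\Theta$ we have $p_k\alpha\in\Z$. So an eigenvalue $\omega$ of $P_k$ satisfies $\omega^{p_k\pm m}=1$ exactly when $\omega^m=1$, which gives (\ref{5.2}).

For $0<|m|\le\bar m$, the integer $f_k(p_k+m)-2\varrho_kN-f_k(m)$ has absolute value less than $(2C_k+1)\eta<1$ by (\ref{5.1}), so it vanishes. This gives (\ref{5.3}). It also gives (\ref{5.4}), because $\psi=-1$ on $\Z$ and therefore $f_k(-m)=-f_k(m)-2Q_k(m)$ for $1\le m\le\bar m$.

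Finally, $\psi(p_k\alpha_{k,j})$ is within $2\eta$ of $1$ for the $j$ counted by $\Delta_k$, and within $2\eta$ of $-1$ for the other $j$. The same estimate yields $f_k(p_k)=2\varrho_kN+2\Delta_k-C_k$, which is (\ref{5.5}). \hb

\end{document}
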